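\documentclass{amsart}

\usepackage{a4wide}

\newcommand\bZ{\mathbb{Z}}
\newcommand\bN{\mathbb{N}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Time Functions and Strongly Locally Finite Sections of Stable Translation Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a connected quiver. Berg and van Roosmalen showed that $\bZ Q$ has a \emph{strongly locally finite} section if and only if any two of its vertices are joined by finitely many paths, and they gave five further equivalent conditions. We give a short, self-contained proof of all these equivalences. The section is found by a device of Geroch: we give the vertices summable positive weights, and take from each $\tau$-orbit the first vertex whose past weighs at least as much as its future.
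\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The stable translation quiver $\bZ Q$ of a quiver $Q$ has a vertex $(i,x)$ for each integer $i$ and each vertex $x$ of $Q$. Each arrow $x \to y$ of $Q$ contributes arrows
$$(i,x) \to (i,y) \to (i+1,x) \qquad (i \in \bZ),$$
and the translation is $\tau(i,x) = (i-1,x)$. A full subquiver $Q'$ of $\bZ Q$ is a \emph{section} if the map $(n,v) \mapsto \tau^{-n}v$ extends to an isomorphism $\bZ Q' \to \bZ Q$. We are interested in sections which are \emph{strongly locally finite}, that is, connected, locally finite, and free of infinite paths.

For vertices $x,y$ of a connected quiver $Q$, consider the closed unoriented paths which start at $x$ and visit $y$. The smallest number of backward steps in such a path is the \emph{round trip distance} $d(x,y)$, and we write $S(x,n) = \{y \in Q \mid d(x,y) = n\}$.

The purpose of this paper is to give a simpler proof of the following result, the main theorem of Berg and van Roosmalen in \cite{BvR}. Its full form \cite[Theorem 4.4]{BvR} has seven conditions, and is proved below as Theorem \ref{theorem:Main}.

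\begin{theorem}[Berg--van Roosmalen]\label{theorem:Introduction}
For a connected quiver $Q$, each of the following conditions implies the other two.
\begin{itemize}
\item $Q$ is acyclic, and for some (equivalently, every) vertex $x$ all the sets $S(x,n)$ are finite.
\item Any two vertices of $\bZ Q$ are joined by finitely many paths.
\item Some section of $\bZ Q$ is strongly locally finite.
\end{itemize}
\end{theorem}

The theorem answers a question which arose in the classification, by Reiten and Van den Bergh \cite{RVdB}, of the noetherian hereditary categories with Serre duality. It is used in \cite{BvR} to show that those generated by preprojectives are derived equivalent to categories of representations of strongly locally finite quivers.

The proof in \cite{BvR} is metric. It introduces a light cone distance on $\bZ Q$ and proves a triangle inequality for it. Strongly locally finite quivers are then characterized by the finiteness of their left and right light cone spheres, and sections by the nonnegativity of the distance \cite[Propositions 4.1 and 4.2]{BvR}. Finally, vertices are chosen halfway between two light cones, and the two criteria are verified by estimates on floors and ceilings and by counting spheres. The generalization in \cite{BvR2} follows the same method, and we know of no other proof.

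Our construction uses neither a distance nor these two criteria. Give the vertices of $\bZ Q$ positive weights with finite sum, let $t(v)$ be the weight of the past of $v$ minus the weight of its future, and put
$$Q' = \{v \in \bZ Q \mid t(\tau v) < 0 \leq t(v)\}.$$
The function $t$ never decreases along an arrow. If we follow an infinite path forwards, the future shrinks to the empty set and $t$ becomes positive; if we follow one backwards, $t$ becomes negative. Applied to the $\tau$-orbits, these facts show that $Q'$ is a section. Applied to paths in $\tau Q'$ and in $Q'$, they show that $Q'$ has no infinite paths. The converse implication is one application of K\"onig's argument.

The idea of comparing the past and the future by a finite measure is due to Geroch \cite{Geroch}, who used it to find Cauchy surfaces in globally hyperbolic spacetimes; see \cite[Theorem 43]{Minguzzi} for a version for continuous posets. Lemma \ref{lemma:Time} is the discrete case of Geroch's argument, and we do not claim it as new. Functions with the same properties can also be obtained from the order-theoretic constructions in \cite{FM} and \cite[proof of Proposition 2.3]{Bleybel}. Our contribution is the observation that such a function yields the required section at once. The elementary equivalences in Proposition \ref{proposition:Finite} are proved by shortened forms of arguments from \cite{BvR}, and the two constructions of a section are compared in Remark \ref{remark:Comparison}. No result from the literature is used in the proof of Theorem \ref{theorem:Main}.

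\section{Preliminaries}

\subsection{Quivers}
Quivers may have any cardinality, and may have loops and multiple arrows. We keep the conventions of \cite{BvR}. A \emph{path} of length $\ell \geq 0$ is a sequence of vertices $x_0 \to x_1 \to \cdots \to x_\ell$, and a quiver is \emph{locally finite} if each vertex has finitely many neighbors. In an \emph{unoriented path}, each step follows an arrow either forwards or backwards. A quiver without oriented cycles is called \emph{acyclic}.

A \emph{ray} is an infinite path $x_0 \to x_1 \to \cdots$, and a \emph{coray} is an infinite path $\cdots \to x_1 \to x_0$. Vertices may be repeated, so an oriented cycle gives rise to both. A quiver is \emph{strongly locally finite} if it is connected and locally finite and has neither rays nor corays.

\subsection{Stable translation quivers}
The translation $\tau$ is an automorphism of $\bZ Q$, and the arrows $u \to v$ correspond bijectively to the arrows $\tau v \to u$. A path $v_0 \to \cdots \to v_\ell$ is \emph{sectional} if there is no $i$ with $v_i = \tau v_{i+2}$.

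We call $i$ the \emph{level} of the vertex $(i,x)$. An arrow of $\bZ Q$ either follows an arrow of $Q$ forwards and keeps the level, or follows it backwards and raises the level by one. Hence \emph{the paths from $(i,x)$ to $(j,y)$ are the lifts of the unoriented paths from $x$ to $y$ with $j-i$ backward steps}. In particular, $\bZ Q$ is acyclic if and only if $Q$ is, and the same holds for local finiteness.

\begin{proposition}\label{proposition:Finite}
For a vertex $x$ of a connected quiver $Q$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Q$ is locally finite, and any two vertices of $\bZ Q$ are joined by finitely many sectional paths.
\item[(b)] Any two vertices of $\bZ Q$ are joined by finitely many paths.
\item[(c)] For each $n \in \bN$, the number of paths from $(0,x)$ to $(n,x)$ is finite.
\item[(d)] $Q$ is acyclic, and $S(x,n)$ is finite for each $n \in \bN$.
\end{enumerate}
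\end{proposition}

\begin{proof}
\begin{itemize}
\item[(a $\Rightarrow$ b)]
As $\bZ Q$ is locally finite, it suffices to show that the paths from a vertex $u$ to a vertex $v$ have bounded length. Fix $u$ and suppose this fails for some $v$. The level of such a $v$ is at least that of $u$, so we may choose $v$ of least level. By (a), every sufficiently long path $u = v_0 \to \cdots \to v_\ell = v$ has $v_i = \tau v_{i+2}$ for some $i$. Then
$$v_0 \to \cdots \to v_i = \tau v_{i+2} \to \cdots \to \tau v_\ell$$
is a path of length $\ell - 2$. Thus there are arbitrarily long paths from $u$ to $\tau v$, contrary to the choice of $v$.

\item[(b $\Rightarrow$ a)]
Each neighbor $z$ of a vertex $y \in Q$ gives a path $(0,y) \to (i,z) \to (1,y)$, with $i = 0$ or $i = 1$. So $y$ has finitely many neighbors.

\item[(b $\Rightarrow$ d)]
An oriented cycle would give infinitely many paths from a vertex to itself. If $y \in S(x,n)$, then some $(i,y)$ lies on one of the finitely many paths from $(0,x)$ to $(n,x)$.

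\item[(d $\Rightarrow$ c)]
A vertex $(i,y)$ on a path from $(0,x)$ to $(n,x)$ satisfies $0 \leq i \leq n$ and $d(x,y) \leq n$. There are finitely many such vertices, and no path visits one of them twice.

\item[(c $\Rightarrow$ b)]
Let $u,v \in \bZ Q$. Since $Q$ is connected, we can fix a path from some $(i,x)$ to $u$ and a path from $v$ to some $(j,x)$. Concatenating with these and applying $\tau^i$ embeds the set of paths from $u$ to $v$ in the set of paths from $(0,x)$ to $(j-i,x)$, which is finite. \qedhere
\end{itemize}
\end{proof}

\section{Time Functions}

Let $P$ be a countable partially ordered set. Choose weights $\mu(v) > 0$ with finite sum, for instance $2^{-n}$ for the $n$-th element of $P$, and write $\mu(A) = \sum_{v \in A} \mu(v)$ for $A \subseteq P$. The \emph{past} and the \emph{future} of $v \in P$ are
$$J^-(v) = \{w \in P \mid w \leq v\} \quad \text{and} \quad J^+(v) = \{w \in P \mid w \geq v\},$$
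and the \emph{time function} is
$$t(v) = \mu(J^-(v)) - \mu(J^+(v)).$$
If $u \leq v$, then $J^-(u) \subseteq J^-(v)$ and $J^+(u) \supseteq J^+(v)$, so that $t(u) \leq t(v)$.

\begin{lemma}\label{lemma:Time}
Assume that every interval $[u,v] = \{w \in P \mid u \leq w \leq v\}$ is finite. Then $t$ is eventually positive on every infinite chain $v_0 < v_1 < \cdots$, and eventually negative on every infinite chain $v_0 > v_1 > \cdots$.
\end{lemma}

\begin{proof}
Let $v_0 < v_1 < \cdots$. No element $w$ lies above all the $v_n$, because $[v_0,w]$ is finite. So the sets $J^+(v_n)$ decrease and have empty intersection, and $\mu(J^+(v_n))$ tends to $0$. On the other hand, $\mu(J^-(v_n)) \geq \mu(v_0) > 0$ for all $n$. This proves the first claim, and the second follows by reversing the order.
\end{proof}

\section{Construction of Strongly Locally Finite Sections}

We can now prove the theorem in its full form.

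\begin{theorem}\label{theorem:Main}
For a connected quiver $Q$, the following are equivalent.
\begin{enumerate}
\item $Q$ is locally finite, and any two vertices of $\bZ Q$ are joined by finitely many sectional paths.
\item Any two vertices of $\bZ Q$ are joined by finitely many paths.
\item For every $v \in \bZ Q$ and every $n \in \bN$, the number of paths from $v$ to $\tau^{-n}v$ is finite.
\item For some $v \in \bZ Q$ and every $n \in \bN$, the number of paths from $v$ to $\tau^{-n}v$ is finite.
\item $Q$ is acyclic, and for every $x \in Q$ all the sets $S(x,n)$ are finite.
\item $Q$ is acyclic, and for some $x \in Q$ all the sets $S(x,n)$ are finite.
\item Some section of $\bZ Q$ is strongly locally finite.
\end{enumerate}
\end{theorem}

\begin{proof}
The vertex $x$ in Proposition \ref{proposition:Finite} is arbitrary and $\tau$ is an automorphism, so (1)--(6) are equivalent. If $Q$ is a single vertex without arrows, then all seven conditions hold. We therefore assume that $Q$ has an arrow. Every vertex $v$ of $\bZ Q$ is then the end of a path $\tau v \to u \to v$, and $\bZ Q$ is connected.

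\begin{itemize}
\item[$(2 \Rightarrow 7)$]
Write $u \leq v$ if there is a path from $u$ to $v$ in $\bZ Q$. By (2), $\bZ Q$ is acyclic and $\leq$ is a partial order with finite intervals. By (1), $\bZ Q$ is locally finite; being connected, it has countably many vertices. So we have a time function $t$ to which Lemma \ref{lemma:Time} applies. Let $Q'$ be the full subquiver on the vertices $v$ with
\begin{equation}\tag{$*$}\label{equation:Section}
t(\tau v) < 0 \leq t(v).
\end{equation}

A ray $v_0 \to v_1 \to \cdots$ in $Q'$ would give a chain $\tau v_0 < \tau v_1 < \cdots$ on which $t$ is negative. A coray in $Q'$ would be an infinite descending chain on which $t$ is nonnegative. The lemma excludes both.

Each $\tau$-orbit is a chain $\cdots < \tau v < v < \tau^{-1} v < \cdots$. On this chain $t$ is nondecreasing and, by the lemma, takes both signs. Hence the orbit has exactly one vertex $w$ in $Q'$, and $t(\tau^{-n} w) \geq 0$ if and only if $n \geq 0$. Thus $(n,w) \mapsto \tau^{-n} w$ is a bijection from the vertices of $\bZ Q'$ to those of $\bZ Q$, and it commutes with $\tau$.

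To compare the arrows, let $v,w \in Q'$ and suppose there is an arrow $v \to \tau^{-n} w$ in $\bZ Q$. Then there is also an arrow $\tau^{2-n} w \to \tau v$, so
$$t(\tau^{2-n} w) \leq t(\tau v) < 0 \leq t(v) \leq t(\tau^{-n} w).$$
This forces $n = 0$ or $n = 1$. The arrows $v \to w$ are arrows of $Q'$, and the arrows $v \to \tau^{-1} w$ correspond to the arrows $w \to v$ of $Q'$. This is exactly the description of the arrows $(0,v) \to (n,w)$ in $\bZ Q'$, so $Q'$ is a section. It is connected and locally finite because $\bZ Q' \cong \bZ Q$ is.

\item[$(7 \Rightarrow 2)$]
Condition (2) depends only on $\bZ Q$, so we may replace $Q$ by the section and assume that $Q$ is locally finite and has no rays. Suppose there are infinitely many paths from $u_0$ to $v$ in $\bZ Q$. Then one of the finitely many direct successors of $u_0$, say $u_1$, also has infinitely many paths to $v$. Continuing in this way, we find a ray $u_0 \to u_1 \to \cdots$. Its levels are nondecreasing and bounded by the level of $v$, hence eventually constant. This gives a ray in $Q$, which is impossible. \qedhere
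\end{itemize}
\end{proof}

\begin{example}\label{example:Linear}
Let $Q$ have vertex set $\bZ$ and arrows $x \to x+1$. In the coordinates $(a,b) = (i+x,i)$, the poset $\bZ Q$ is $\bZ^2$ with the product order, and $\tau(a,b) = (a-1,b-1)$. Take $\mu(a,b) = 2^{-|a|-|b|}$ and put $F(a) = \sum_{m \leq a} 2^{-|m|}$. Then
$$t(a,b) = F(a)F(b) - F(-b)F(-a).$$
Since $F$ is positive and strictly increasing, $t(a,b)$ has the sign of $a+b$. So $Q'$ consists of the vertices with $a+b \in \{0,1\}$, and is the zigzag
$$\cdots \leftarrow (-1,1) \to (0,1) \leftarrow (0,0) \to (1,0) \leftarrow (1,-1) \to \cdots$$
which was also found in \cite[Example 4.5]{BvR}.
\end{example}

\begin{remark}\label{remark:Comparison}
The section of Berg and van Roosmalen corresponds to a degenerate choice of weights. Their light cone distance $d^\bullet(u,v)$ is the least $n$ with $u \leq \tau^{-n} v$. They fix a vertex $o$ and select the vertices $v$ for which $d^\bullet(v,o) - d^\bullet(o,v)$ is $0$ or $1$. If we put weight $2^{-|n|}$ on $\tau^n o$ and no weight elsewhere, then $t(v) = F(-d^\bullet(o,v)) - F(-d^\bullet(v,o))$, with $F$ as in Example \ref{example:Linear}, and \eqref{equation:Section} selects the same vertices.
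\end{remark}

\section{Application to the Quiver of Projectives}

We close by indicating how the theorem answers the question of Reiten and Van den Bergh. The following consequence is implicit in \cite{BvR}.

\begin{corollary}\label{corollary:NoRays}
If $Q$ is connected and locally finite and has no rays, then some section of $\bZ Q$ is strongly locally finite.
\end{corollary}

\begin{proof}
The proof of $(7 \Rightarrow 2)$ derives condition (2) from these hypotheses alone.
\end{proof}

Let $\mathcal{A}$ be a noetherian Ext-finite hereditary abelian category with Serre duality over an algebraically closed field. Its \emph{quiver of projectives} is the full subquiver of its Auslander--Reiten quiver on the indecomposable projectives. By \cite[Proposition II.2.3]{RVdB}, this quiver is locally finite and has no rays, so Corollary \ref{corollary:NoRays} applies to each of its connected components.

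The passage from a strongly locally finite section $Q'$ to a derived equivalence is the tilting argument of \cite[\S 5.4]{BvR}, which we do not repeat. The only further property of $Q'$ used there is that no path leads from $v$ to $\tau w$ when $v,w \in Q'$. For the section \eqref{equation:Section} this is immediate from $t(\tau w) < 0 \leq t(v)$.

\begin{thebibliography}{9}

\bibitem{BvR}
C.~F. Berg and A.-C. van Roosmalen, \emph{The quiver of projectives in hereditary categories with Serre duality}, arXiv:0801.1461.

\bibitem{BvR2}
C.~F. Berg and A.-C. van Roosmalen, \emph{Hereditary categories with Serre duality which are generated by preprojectives}, arXiv:1004.1653.

\bibitem{Bleybel}
A.~Bleybel, \emph{A temporal splitting theorem for chronological spaces}, arXiv:2103.13157, revised version.

\bibitem{FM}
E.~Frittaion and A.~Marcone, \emph{Linear extensions of partial orders and reverse mathematics}, arXiv:1203.5207.

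\bibitem{Geroch}
R.~Geroch, \emph{Domain of dependence}, J. Math. Phys. \textbf{11} (1970), 437--449.

\bibitem{Minguzzi}
E.~Minguzzi, \emph{Spacetimes as continuous posets: old foundations and new developments}, arXiv:2608.19502.

\bibitem{RVdB}
I.~Reiten and M.~Van~den Bergh, \emph{Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. \textbf{15} (2002), no.~2, 295--366.

\end{thebibliography}

\end{document}
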